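\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\bbeta}{{\boldsymbol{\beta}}}
\newcommand{\bphi}{{\boldsymbol{\phi}}}
\newcommand{\bpsi}{{\boldsymbol{\psi}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{as}[thm]{Assumption}
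\numberwithin{equation}{section}

\title{Vector valued optimal transport: two atoms suffice for a static formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 49N15, 54C20, 90C25}
\keywords{Vector valued optimal transport, optimal transport on graphs, finiteness principle}

\begin{document}

\begin{abstract}
The dynamic distance of vector valued optimal transport combines motion in $\Rd$ with mutation along the edges of a weighted graph. Its known static counterparts are only bi-H\"older equivalent to it. We prove that it is bi-Lipschitz equivalent to a Kantorovich problem over measures with two atoms. The distortion is at most $600\sqrt{\Lambda}$, where $\Lambda$ is the maximal degree of the graph, whatever the dimension, the domain, the number of nodes, the weights and the interpolation function. This includes Maas's distance on a graph. For discrete data we obtain a finite convex program, involving only the data points, that determines the distance up to a factor $O(\sqrt\Lambda)$. We also show that one atom does not suffice, that the order $\sqrt\Lambda$ is sharp, and that, as soon as the domain is not a point, no bounded number of atoms gives an exact formula. The proof rests on a two-point extension theorem of Whitney type.
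\end{abstract}

\maketitle

\section{Introduction}

The Wasserstein distance can be computed by minimizing an action over curves of measures, or by solving a linear program over couplings. The first description leads to gradient flows. The second removes time, and it involves only the points where the two measures live. The Hellinger--Kantorovich distance also has both descriptions \cite{LMS,CPSV}. For measures on graphs and for vector valued measures, the distances that generate the relevant gradient flows are defined dynamically, and a static counterpart has been missing.

Craig, Garc\'ia Trillos and Nikoli\'c \cite{CGN} proposed two such counterparts and showed that neither equals the dynamic distance. In this paper we find a static formulation that is correct up to a constant factor, and we prove that, among formulations built from boundedly many atoms, a constant factor cannot be avoided. We first recall the setting and earlier work, and then state the results.

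\subsection{Motivating applications}
A labeled dataset is a measure on $\Rd\times\G$, where the nodes of the graph $\G$ are the labels and the edge weights record their similarity. The same measures describe systems of diffusing species that convert into each other, and the dynamic distance is the one for which these systems are formally gradient flows \cite{CGN}. For datasets $d$ is typically large, so the dynamic problem cannot be put on a grid. One therefore wants a substitute that uses only the data points and has a bounded \emph{relative} error. H\"older equivalence does not provide this, since it allows the ratio of the two quantities to blow up at short range.

\subsection{Vector valued measures and previous work}
Throughout, $\Omega\subseteq\Rd$ is nonempty, closed and convex, and $\G$ is a connected graph on the nodes $1,\dots,n$, $n\ge2$, with symmetric weights $q_{ij}\ge 0$. An \emph{edge} is a pair $e=\{i,j\}$, $i\neq j$, with $q_e:=q_{ij}>0$. We let $\Lambda$ be the largest number of edges at a node. We set $Z:=\Omega\times\G$ and write $\bmu\in\P(Z)$ as a vector $(\mu_1,\dots,\mu_n)$ of measures on $\Omega$. The subset $\P_2(Z)$ consists of the measures with finite second moment. We keep the hypotheses of \cite{CGN} on the interpolation function.

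\begin{as}\label{as}
The function $\theta:[0,\infty)^2\to[0,\infty)$ is continuous, symmetric, concave, positively $1$-homogeneous and nondecreasing in each variable. It is smooth and positive on $(0,\infty)^2$, and $\theta(1,1)=1$.
\end{as}

The arithmetic, geometric and logarithmic means qualify, and $\theta(a,b)\le(a+b)/2$ always holds. By homogeneity, $\theta(\rho_i,\rho_j)$ is a well defined measure when $\rho_i,\rho_j$ are measures. The dynamic distance $W=W_{\Omega\times\G}$ is given by
\[
W^2(\bmu,\bnu):=\inf\int_0^1\Big(\sum_i\int|u_i|^2\,d\rho_i+\sum_{e=\{i,j\}}q_e\int v_{ij}^2\,d\theta(\rho_i,\rho_j)\Big)dt ,
\]
where the infimum is over narrowly continuous curves in $\P(Z)$ from $\bmu$ to $\bnu$ that solve
\begin{equation}\label{cty}
\partial_t\rho_i+\nabla\cdot(\rho_iu_i)=\sum_j q_{ij}\,v_{ij}\,\theta(\rho_i,\rho_j),\qquad v_{ij}=-v_{ji}.
\end{equation}
A distance of this kind was introduced by Chen, Georgiou and Tannenbaum \cite{CGT}; the present version is that of \cite{CGN}. When $\Omega$ is a point, $W$ is Maas's distance $W_\G$ \cite{Maas}. Maas observed that $W_\G$ is not a Kantorovich distance for any ground metric on $\G$. Erbar and Maas \cite{EM} bounded it below by a $1$-Wasserstein distance and above by a $2$-Wasserstein distance.

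The two static quantities of \cite{CGN} are as follows. The first, $W_{2,\mathcal W}$, is the Kantorovich distance on $Z$ with cost $|x-y|^2+W_\G^2(\delta_i,\delta_j)$; it belongs to the class studied by Bacon \cite{Bacon}. The second, $D$, is obtained by lifting $\bmu$ and $\bnu$ to $\Omega\times\P(\G)$, so that each particle carries a mixture of labels, and minimizing the Wasserstein distance between the lifts. The main results of \cite{CGN} are that
\begin{equation}\label{order}
W\le D\le W_{2,\mathcal W},
\end{equation}
that these inequalities can be strict, and that $W_{2,\mathcal W}\le C\sqrt W$ when $\Omega$ is bounded, with $C$ depending on $\Omega$, $\G$ and $\theta$. To our knowledge these are the best available static comparisons for $W$.

\subsection{Main results}
Let $X_k\subseteq\P(Z)$ be the set of probability measures carried by at most $k$ points. Let $\Pi_k(\bmu,\bnu)$ be the set of probability measures $\Gamma$ on $X_k\times X_k$ with $\int\balpha\,d\Gamma(\balpha,\bbeta)=\bmu$ and $\int\bbeta\,d\Gamma(\balpha,\bbeta)=\bnu$. We consider the linear program
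\begin{equation}\label{Kk}
K_k^2(\bmu,\bnu):=\inf_{\Gamma\in\Pi_k(\bmu,\bnu)}\int W^2(\balpha,\bbeta)\,d\Gamma(\balpha,\bbeta).
\end{equation}
In other words, we lift $\bmu$ and $\bnu$ to the finite dimensional space $X_k$ and minimize the Wasserstein distance between the lifts. Taking the dynamic cost between atomic measures as the ground cost is the standard procedure in unbalanced transport, where one atom gives an exact formula \cite{CPSV,LMS}; see also \cite{SS}. The lifted space of $D$ is the part of $X_n$ in which all atoms share one position. We use instead $X_2$, which is parametrized by $Z\times Z\times[0,1]$: there are only two atoms, but each has its own position.

\begin{thm}\label{main}
For all $\bmu,\bnu\in\P_2(Z)$,
\[
W(\bmu,\bnu)\le K_2(\bmu,\bnu)\le 600\sqrt{\Lambda}\;W(\bmu,\bnu).
\]
\end{thm}

The domain may be unbounded, and the constant does not depend on $d$, $n$, $q$ or $\theta$. For $\Omega$ a point, the theorem gives a Kantorovich formulation of $W_\G$ whose distortion is uniform over all graphs of a given degree.

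Our second result is an explicit formula in which the dynamic problem does not appear at all. For an edge $e$ and $s,t>0$, define
\begin{equation}\label{Gdef}
G_e(s,t):=\Big(\inf_{a,b>0}\frac{as+bt}{q_e\,\theta(a,b)}\Big)^{1/2}.
\end{equation}
Thus $G_e^2=2\min\{s,t\}/q_e$ for the arithmetic mean and $G_e^2=2\sqrt{st}/q_e$ for the geometric mean. For a closed set $Y\subseteq\Rd$, let $\F(Y)$ be the convex set of pairs $(f,h)$ of bounded functions on $Y\times\G$, with $h>0$, such that both $\zeta=f$ and $\zeta=h$ satisfy
\begin{align}
|\zeta_i(x)-\zeta_i(y)|&\le|x-y|\sqrt{h_i(x)}+|x-y|^2 &&\text{for all $x,y\in Y$ and all nodes $i$},\label{M}\\
|\zeta_i(x)-\zeta_j(x)|&\le G_e\big(h_i(x),h_j(x)\big)&&\text{for all $x\in Y$ and all edges $e=\{i,j\}$}.\label{J}
\end{align}
Here $\zeta_i(x):=\zeta(x,i)$. For measures carried by $Y\times\G$, put
\[
T_Y(\bmu,\bnu):=\sup_{(f,h)\in\F(Y)}\ \int(f-h)\,d\bnu-\int(f+h)\,d\bmu .
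\]

\begin{thm}\label{finite}
There is an absolute constant $C$ such that, for every closed $Y\subseteq\Omega$ and all $\bmu,\bnu\in\P_2(Z)$ carried by $Y\times\G$,
\[
\tfrac1{32}\,W^2(\bmu,\bnu)\le T_Y(\bmu,\bnu)\le C\Lambda\,W^2(\bmu,\bnu).
\]
\end{thm}

Finally, we show in which senses Theorem \ref{main} cannot be improved.

\begin{thm}\label{sharp}
Suppose $\Omega$ is not a single point.
\begin{enumerate}[(i)]
\item For every $\G$ and $\theta$, none of $K_1$, $D$, $W_{2,\mathcal W}$ is bounded by a multiple of $W$.
\item For the arithmetic mean and the star with $\Lambda$ leaves, $\sup K_2/W\ge\sqrt{\Lambda/8}$.
\item For every $\G$, $\theta$ and $k$, there are $\bmu,\bnu$ with $K_k(\bmu,\bnu)>W(\bmu,\bnu)$.
\item For the geometric mean, every $\G$ and every $k$, $\sup K_k^2/W^2\ge 11/8$.
\end{enumerate}
The suprema are over pairs $\bmu\ne\bnu$ in $\P_2(Z)$.
\end{thm}

Changing the ground cost does not help. If the value of \eqref{Kk} with another cost $c$ dominates $W^2$, then testing with Dirac plans gives $c\ge W^2$ on $X_k\times X_k$, so that value also dominates $K_k^2$. Hence (iii) excludes every exact Kantorovich formulation whose particles have boundedly many atoms, and (iv) shows that the distortion need not even tend to one as $k\to\infty$.

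We now describe the proof of Theorem \ref{main}. The natural dual objects for $W$ are Hamilton--Jacobi subsolutions; see \cite{EMW,GLM} for graphs. The system they satisfy is not monotone, so the usual Hopf--Lax construction is unavailable. We first remove time, at the price of an absolute constant, by adapting Peyre's comparison of $W_2$ with a weighted $H^{-1}$ norm \cite{Peyre}. This leaves the class $\F(\Omega)$, in which $f$ and $h$ are Lipschitz for a metric $d_h$ that itself depends on $h$. Since $d_h$ is increasing and $\frac12$-homogeneous in $h$, this class does have a comparison principle. We use it to prove that upper and lower obstacles can be separated by a pair in a fixed multiple of $\F(\Omega)$ once they can be separated at any two points of each (Theorem \ref{ext}). Theorem \ref{main} is the dual statement.

Results of this form are called finiteness principles in the theory of Whitney's extension problem \cite{BS,Fef}. We borrow that point of view, together with McShane's formula \cite{McS} and Whitney's partition of unity, but no theorem from that theory. Part (iv) of Theorem \ref{sharp} is analogous to an example of Fefferman and Klartag \cite{FK}.

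\subsection{Perspectives on computation}
For two datasets on a total of $N$ positions, $T_Y$ is a convex program with $2Nn$ variables and $O(N^2n+Nn\Lambda)$ constraints. The ambient dimension enters only through the pairwise distances. In particular, the ground cost of $K_2$ is described, up to the factor in Theorem \ref{finite}, by a program with at most $8n$ variables. We have not optimized the absolute constants, which are large. We do not claim that $K_2$ satisfies the exact triangle inequality. We also leave open whether $\sup K_k/W\to1$ as $k\to\infty$ for the arithmetic and logarithmic means.

\subsection{Organization of paper}
Section \ref{sec:dyn} removes time from the dynamic problem. Section \ref{sec:gauge} introduces the metrics $d_h$ and proves the extension theorem. Section \ref{sec:comp} proves Theorems \ref{main}, \ref{finite} and \ref{sharp}. Two elementary lemmas are proved in the appendix.

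\section{The dynamic distance and a formula without time}\label{sec:dyn}

\subsection{Notation and preliminaries}
We write $\la\bphi,\bmu\ra:=\sum_i\int\phi_i\,d\mu_i$ and fix an orientation $(i,j)$ of each edge. For $\bsigma\in\P(Z)$, let $L^2_\bsigma$ be the Hilbert space of fields $w=((u_i)_i,(v_e)_e)$ with norm
\[
|w|_\bsigma^2:=\sum_i\int|u_i|^2d\sigma_i+\sum_e q_e\int v_e^2\,d\theta(\sigma_i,\sigma_j).
\]
Let $\sD\bphi:=((\nabla\phi_i)_i,(\phi_i-\phi_j)_e)$, and for $r\in[0,\infty)^n$ let
\[
H(r,\bphi):=\sum_i r_i|\nabla\phi_i|^2+\sum_e q_e\,\theta(r_i,r_j)(\phi_i-\phi_j)^2 .
\]
Then $|\sD\bphi|_\bsigma^2=\int H(d\bsigma/d\bar\sigma,\bphi)\,d\bar\sigma$, where $\bar\sigma=\sum_i\sigma_i$. Denote by $C^1_b$ the bounded functions with bounded continuous first derivatives. The action of a curve is $\int_0^1|w_t|^2_{\brho_t}dt$. When it is finite, cutoff and mollification show that \eqref{cty} is equivalent to
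\begin{equation}\label{weak}
\la\bphi_1,\brho_1\ra-\la\bphi_0,\brho_0\ra=\int_0^1\Big(\la\partial_t\bphi_t,\brho_t\ra+(\sD\bphi_t,w_t)_{\brho_t}\Big)dt
\quad\text{for all }\bphi\in C^1_b([0,1]\times\Rd)^n .
\end{equation}
For $\bphi\in C^1_b(\Rd)^n$, the map $\bsigma\mapsto|\sD\bphi|^2_\bsigma$ is concave. It is also narrowly upper semicontinuous, by Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP} applied to the nonnegative convex $1$-homogeneous function $\frac{a+b}2-\theta(a,b)$.

We use the following facts from \cite[Theorems 1.2 and 1.4, Section 3]{CGN}.
\begin{enumerate}[(W1)]
\item $W$ is symmetric and satisfies the triangle inequality on $\P(Z)$. It is a metric on $\P_2(Z)$, and there the infimum defining it is attained.
\item Inequality \eqref{order} holds. In particular, $W(\bmu^m,\bmu)\to0$ if $\bmu^m\to\bmu$ narrowly and with convergence of second moments.
\item $W$ dominates a positive multiple of the bounded Lipschitz distance.
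\item The action is convex in density and momentum, so $W^2$ is jointly convex.
\end{enumerate}
We also use Fan's minimax theorem \cite{Fan}: if $\Phi$ is real valued on a product of two convex sets, the first of them compact, and $\Phi$ is convex and lower semicontinuous in the first variable and concave in the second, then $\min\sup\Phi=\sup\min\Phi$.

\begin{lem}\label{basic}
Let $\bmu,\bnu\in\P_2(Z)$.
\begin{enumerate}[(i)]
\item $W(\bmu,\bnu)\le K_k(\bmu,\bnu)$ for every $k$.
\item Let $\bphi_0,\bphi_1:\Rd\to\R^n$ be bounded and Lipschitz, and $\bphi_t=(1-t)\bphi_0+t\bphi_1$. Suppose that
\begin{equation}\label{HJ}
\sum_i r_i\,\partial_t\phi_{i,t}+\tfrac14H(r,\bphi_t)\le0
\end{equation}
for all $t\in[0,1]$, all $r\in[0,\infty)^n$ and almost every $x$. Then $\la\bphi_1,\bnu\ra-\la\bphi_0,\bmu\ra\le W^2(\bmu,\bnu)$.
\end{enumerate}
\end{lem}

\subsection{Removing time}
For a signed measure $\xi$ on $Z$, define
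\[
\|\xi\|_\bsigma^2:=\sup_{\bphi\in C^1_b(\Rd)^n}\big\{2\la\bphi,\xi\ra-|\sD\bphi|_\bsigma^2\big\},\qquad
S^2(\bmu,\bnu):=\inf_{\bsigma\in\P(Z)}\big\{\|\bsigma-\bmu\|_\bsigma^2+\|\bnu-\bsigma\|_\bsigma^2\big\}.
\]
The constants in the next proposition do not even depend on $\Lambda$.

\begin{prop}\label{flux}
On $\P_2(Z)$ we have $S^2\le W^2\le 8S^2$.
\end{prop}

\begin{proof}
Let $(\brho,w)$ join $\bmu$ to $\bnu$ and set $\bsigma=\int_0^1\brho_t\,dt$. Testing \eqref{weak} with $(1-t)\bphi$ and using Jensen's inequality gives
\[
2\la\bphi,\bsigma-\bmu\ra=2\int_0^1(1-t)(\sD\bphi,w_t)_{\brho_t}dt\le|\sD\bphi|^2_\bsigma+\int_0^1(1-t)^2|w_t|^2_{\brho_t}dt .
\]
The same holds for $\bnu-\bsigma$, with $t$ in place of $1-t$. Since $(1-t)^2+t^2\le1$, we get $S\le W$.

For the other inequality we follow the idea of \cite{Peyre}. Suppose $\|\bsigma-\bmu\|_\bsigma<\infty$. By the Riesz theorem there is $w=(u,v)\in L^2_\bsigma$ with $|w|_\bsigma\le\|\bsigma-\bmu\|_\bsigma$ and $\la\bphi,\bsigma-\bmu\ra=(\sD\bphi,w)_\bsigma$ for all $\bphi$. Define
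\[
\brho_t=(1-t^2)\bmu+t^2\bsigma,\qquad
w_t=2t\Big(u_i\frac{d\sigma_i}{d\rho_{i,t}},\ v_e\frac{d\theta(\sigma_i,\sigma_j)}{d\theta(\rho_{i,t},\rho_{j,t})}\Big).
\]
As $\brho_t\ge t^2\bsigma$ and $\theta$ is monotone and homogeneous, both densities exist and are at most $t^{-2}$. Thus \eqref{weak} holds and $|w_t|^2_{\brho_t}\le4|w|^2_\bsigma$. Hence $W(\bmu,\bsigma)\le2\|\bsigma-\bmu\|_\bsigma$, and likewise for $\bnu$. The triangle inequality concludes the proof.
\end{proof}

\section{Gauges and induced geometry on the product space}\label{sec:gauge}

From now on $\F:=\F(\Omega)$ and $T:=T_\Omega$.

\subsection{Gauges}
The function $G_e^2$ is an infimum of linear functions with positive coefficients. Hence $G_e$ is nondecreasing, concave and $\frac12$-homogeneous. It is symmetric, and $G_e(1,1)=\sqrt{2/q_e}$.

A \emph{path} in $Z$ is a finite concatenation of \emph{moves} and \emph{jumps}. A move follows a segment $[x,y]\subseteq\Omega$ with fixed label $i$. A jump passes from $(x,i)$ to $(x,j)$ along an edge $e=\{i,j\}$. The points of a path are the points of its moves and the endpoints of its jumps, in their natural order. For a point $y$ of a path $\gamma$, we write $\gamma^y$ for the part of $\gamma$ up to $y$.

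Let $h:Z\to(0,\infty)$ be continuous. We give a move the length $\int_{[x,y]}\sqrt{h_i}\,ds$ and a jump the length $G_e(h_i(x),h_j(x))$. Summing gives the length $\len_h(\gamma)$ of a path, and $d_h$ denotes the resulting distance. We write $\delta:=d_1$; this is the sum of the Euclidean distance and a weighted graph distance. The basic property of these lengths is that
\begin{equation}\label{mono}
\tilde h\le\lambda h\text{ at all points of }\gamma\quad\Longrightarrow\quad\len_{\tilde h}(\gamma)\le\sqrt\lambda\,\len_h(\gamma).
\end{equation}
A \emph{gauge} is a bounded continuous function $h>0$ that is $1$-Lipschitz for $d_h$.

\begin{lem}\label{gauge}
\leavevmode
\begin{enumerate}[(i)]
\item If $h$ is a gauge, then $d_h(z,p)\le\delta(z,p)\sqrt{h(z)}+\delta(z,p)^2$.
\item $(f,h)\in\F$ if and only if $h$ is a gauge and $f$ is bounded and $1$-Lipschitz for $d_h$.
\item If $f$ and $h>0$ are bounded, continuous and $L$-Lipschitz for $d_h$, then $(f,h)\in L^2\F$.
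\end{enumerate}
\end{lem}

The following comparison principle is where the $\frac12$-homogeneity is used.

\begin{lem}\label{comparison}
Let $h,\tilde h$ be gauges, let $\gamma$ be a path starting at $p$, and let $s>0$ and $L\ge1$. Suppose $\tilde h(p)\le s$ and $s+\len_h(\gamma^y)\le Lh(y)$ for every point $y$ of $\gamma$. Then $\tilde h\le L^2h$ on $\gamma$.
\end{lem}

\begin{proof}
Let $\lambda$ be the maximum of $\tilde h/h$ on $\gamma$, attained at $y$. We may assume $\lambda\ge1$. By \eqref{mono},
\[
\lambda h(y)=\tilde h(y)\le s+\len_{\tilde h}(\gamma^y)\le\sqrt\lambda\,\big(s+\len_h(\gamma^y)\big)\le\sqrt\lambda\,Lh(y).\qedhere
\]
\end{proof}

\subsection{A two-point extension theorem}
Put $C_0:=2\cdot74^2$.

\begin{thm}\label{ext}
Let $A,B:Z\to\R$ be bounded. Suppose that for all $P,P'\subseteq Z$, each with at most two points, some $(\tilde f,\tilde h)\in\F$ satisfies $\tilde f+\tilde h\le B$ on $P$ and $\tilde f-\tilde h\ge A$ on $P'$. Then for every $\eps>0$ there is $(f,h)\in C_0\F$ with
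\[
A-2\eps\le f-h\quad\text{and}\quad f+h\le B+2\eps\quad\text{on all of }Z.
\]
In particular, if $A$ and $B$ are Borel, then $\la A,\bnu\ra-\la B,\bmu\ra\le C_0T(\bmu,\bnu)$ for all $\bmu,\bnu\in\P(Z)$.
\end{thm}

\begin{proof}
\textbf{Step 1: Moving the obstacles to common points.} Let $A^*=A/2-\eps$ and $B^*=B/2+\eps$. Define
\[
a(z)=\sup_p\{A^*(p)-2\delta(z,p)^2\},\qquad b(z)=\inf_p\{B^*(p)+2\delta(z,p)^2\},
\]
and put $g=(b-a)/2$ and $f^0=(a+b)/2$. Note that $A^*\le a$ and $b\le B^*$.

Let $(\tilde f,\tilde h)\in\F$ satisfy $(\tilde f+\tilde h)(p)\le B(p)$. By Lemma \ref{gauge}, with $\delta=\delta(z,p)$,
\[
(\tilde f+\tilde h)(z)\le B(p)+2\delta\sqrt{\tilde h(z)}+2\delta^2\le B(p)+\tfrac12\tilde h(z)+4\delta^2 .
\]
So $(\tilde f/2+\tilde h/4)(z)\le B^*(p)+2\delta^2-\eps$. The symmetric estimate holds for $A$, and $(\tilde f/2,\tilde h/4)\in\F$ because $d_{\tilde h/4}=d_{\tilde h}/2$.

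Given $z,z'\in Z$, let $P$ consist of $\frac\eps2$-optimal points for $b(z)$ and $b(z')$, and let $P'$ consist of such points for $a(z)$ and $a(z')$. The hypothesis then shows that $g\ge\eps/2$ and that
\begin{equation}\label{two}
\text{for all $z,z'\in Z$, some $(\tilde f,\tilde h)\in\F$ satisfies $|\tilde f-f^0|+\tilde h\le g$ at $z$ and at $z'$.}
\end{equation}

\textbf{Step 2: The largest gauge.} Let $h$ be the pointwise supremum of all gauges below the bounded function $g$. Constants are gauges, so $h_*:=\inf h\ge\eps/2$. The gauges below $g$ are uniformly Lipschitz for $\delta$, so $h$ is continuous. Each of them is $1$-Lipschitz for $d_h$ by \eqref{mono}, and therefore $h$ is a gauge.

We claim that
\begin{equation}\label{eikonal}
h(z)=\inf_p\{g(p)+d_h(p,z)\}.
\end{equation}
Call the right side $\hat h$. It is $1$-Lipschitz for $d_h$, hence continuous, and $h\le\hat h\le g$. Since $d_h\le d_{\hat h}$, it is a gauge. By maximality, $\hat h=h$.

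\textbf{Step 3: Anchors.} By \eqref{eikonal}, for each $z$ we can choose a point $\pi(z)$, the \emph{anchor} of $z$, and a path $\omega_z$ from $\pi(z)$ to $z$ with $g(\pi(z))+\len_h(\omega_z)\le h(z)+h_*$. For $y$ on $\omega_z$ we have $h(z)\le h(y)+\len_h(\omega_z)-\len_h(\omega_z^y)$, and so
\begin{equation}\label{anchor}
g(\pi(z))+\len_h(\omega_z^y)\le h(y)+h_*\le2h(y).
\end{equation}
Put $F(z):=f^0(\pi(z))$. Suppose $(\tilde f,\tilde h)\in\F$ satisfies $|\tilde f-f^0|+\tilde h\le g$ at $\pi(z)$. Lemma \ref{comparison} gives $\tilde h\le4h$ on $\omega_z$. Therefore
\begin{equation}\label{pinned}
\tilde h(z)\le4h(z),\qquad|\tilde f(z)-F(z)|\le g(\pi(z))+2\len_h(\omega_z)\le4h(z).
\end{equation}
Applying \eqref{two} to the points $z$ and $\pi(z)$ yields such a pair with $a(z)\le\tilde f(z)\le b(z)$. Hence
\begin{equation}\label{between}
A^*-4h\le F\le B^*+4h\quad\text{on }Z.
\end{equation}

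\textbf{Step 4: Chaining.} We claim that
\begin{equation}\label{chain}
|F(z)-F(z')|\le25\,d_h(z,z')+8h(z').
\end{equation}
Let $\gamma$ be a path from $z$ to $z'$ and set $y_0=z$. Given $y_m$, let $y_{m+1}$ be the first later point of $\gamma$ at which the length accumulated since $y_m$ is at least $h(y_m)/2$. If there is none, let $y_{m+1}$ be the endpoint. Since $h_*>0$, this cuts $\gamma$ into finitely many pieces $\gamma_m$. Their lengths $\ell_m=\len_h(\gamma_m)$ satisfy $h(y_m)\le2\ell_m$, except possibly for the last piece.

Fix $m$, and take $(\tilde f,\tilde h)$ from \eqref{two} for the two anchors $\pi(y_m)$ and $\pi(y_{m+1})$. If $y$ is a point of $\gamma_m$ strictly before $y_{m+1}$, then $\len_h(\gamma_m^y)<h(y_m)/2$. So $h(y)\ge h(y_m)/2$, and by \eqref{anchor}
\[
g(\pi(y_m))+\len_h(\omega_{y_m})+\len_h(\gamma_m^y)\le\tfrac52h(y_m)\le5h(y).
\]
Lemma \ref{comparison}, applied to $\omega_{y_m}$ followed by $\gamma_m^y$, gives $\tilde h(y)\le25h(y)$. The point $y_{m+1}$ may be reached by a long jump, and there we use the second anchor: \eqref{pinned} gives $\tilde h(y_{m+1})\le4h(y_{m+1})$. Thus $\tilde h\le25h$ on all of $\gamma_m$, and $|\tilde f(y_m)-\tilde f(y_{m+1})|\le5\ell_m$. Together with \eqref{pinned}, this gives
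\[
|F(y_m)-F(y_{m+1})|\le5\ell_m+4h(y_m)+4h(y_{m+1}).
\]
Since $|h(y_m)-h(y_{m+1})|\le\ell_m$, the right side is at most $25\ell_m$ for every piece but the last, and at most $9\ell_m+8h(z')$ for the last. Summing and minimizing over $\gamma$ proves \eqref{chain}.

\textbf{Step 5: Extension.} We show that, for all $z,z'$,
\begin{equation}\label{mcshane}
\big(A^*(z')+h(z')\big)-\big(B^*(z)-h(z)\big)\le74\,d_h(z,z').
\end{equation}
Write $d_h=d_h(z,z')$ and recall that $h(z')\le h(z)+d_h$. If $h(z)\le2d_h$, then \eqref{between} and \eqref{chain} bound the left side of \eqref{mcshane} by
\[
25d_h+13h(z')+5h(z)\le38d_h+18h(z)\le74d_h.
\]
If $h(z)>2d_h$, then $h\ge h(z)/2$ along every nearly shortest path from $z$ to $z'$. Hence $d_h\ge\sqrt{h(z)/2}\,\delta(z,z')$, and so $\delta(z,z')^2\le d_h$. By the definitions of $a$ and $b$,
\[
2h(z)\le b(z)-a(z)\le B^*(z)-A^*(z')+2\delta(z,z')^2 .
\]
The left side of \eqref{mcshane} is then at most $2d_h+h(z')-h(z)\le3d_h$.

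Now let $f(z)=\inf_p\{B^*(p)-h(p)+74\,d_h(p,z)\}$. This function is $74$-Lipschitz for $d_h$, and $A^*+h\le f\le B^*-h$ by \eqref{mcshane}. By Lemma \ref{gauge}(iii), the pair $(2f,2h)$ belongs to $C_0\F$ and has the required properties. The last assertion follows by integrating and letting $\eps\to0$.
\end{proof}

\section{Comparison of distances}\label{sec:comp}

\subsection{The dynamic distance and the static dual}
Composition with the nearest point projection onto a closed convex set preserves \eqref{M} and \eqref{J}, since this projection is $1$-Lipschitz.

\begin{prop}\label{dual}
On $\P_2(Z)$ we have $\frac1{32}W^2\le T\le\Lambda W^2$.
\end{prop}

\begin{proof}
Let $(f,h)\in\F$, extended to $\Rd$ by projection, and let $\bphi_t=\Lambda^{-1}(f+(1-2t)h)$. By \eqref{M}, $|\nabla\phi_{i,t}|^2\le4\Lambda^{-2}h_i$ almost everywhere. By \eqref{J} and \eqref{Gdef},
\[
q_e\,\theta(r_i,r_j)(\phi_{i,t}-\phi_{j,t})^2\le4\Lambda^{-2}(r_ih_i+r_jh_j).
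\]
Therefore
\[
\tfrac14H(r,\bphi_t)\le\frac{1+\Lambda}{\Lambda^2}\sum_ir_ih_i\le\frac2\Lambda\sum_ir_ih_i=-\sum_ir_i\partial_t\phi_{i,t},
\]
and Lemma \ref{basic}(ii) gives $T\le\Lambda W^2$.

For the lower bound, suppose first that $\Omega$ is compact. By the minimax theorem,
\[
S^2(\bmu,\bnu)=\sup_{\bphi,\bpsi}\Big\{2\la\bpsi,\bnu\ra-2\la\bphi,\bmu\ra+\min_{\bsigma\in\P(Z)}\big(2\la\bphi-\bpsi,\bsigma\ra-|\sD\bphi|^2_\bsigma-|\sD\bpsi|^2_\bsigma\big)\Big\}.
\]
Adding a constant to $\bphi$ does not change the expression in braces, so we may assume that the minimum is zero. Put $f=\bphi+\bpsi$ and $h=\bphi-\bpsi$. The expression then equals $\la f-h,\bnu\ra-\la f+h,\bmu\ra$. Testing the minimum with measures $\bsigma$ concentrated at a single position gives, on $\Omega$,
\[
H(r,f)+H(r,h)=2H(r,\bphi)+2H(r,\bpsi)\le4\sum_ir_ih_i\qquad\text{for all }r\in[0,\infty)^n.
\]
Taking $r$ supported on one node shows that $h\ge0$ and $|\nabla f_i|,|\nabla h_i|\le2\sqrt{h_i}$. Taking $r$ supported on the two nodes of an edge $e$ shows that $|f_i-f_j|$ and $|h_i-h_j|$ are at most $2G_e(h_i+\eps,h_j+\eps)$ for every $\eps>0$. So $(f,h+\eps)\in4\F$ by Lemma \ref{gauge}(iii). Hence $S^2\le4T$, and Proposition \ref{flux} gives $W^2\le32T$.

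In general, let $\Omega_R$ be the intersection of $\Omega$ with a closed ball of large radius $R$. Let $\bmu^R,\bnu^R$ be the images of $\bmu,\bnu$ under the projection onto $\Omega_R$. Then
\[
W^2(\bmu^R,\bnu^R)\le W^2_{\Omega_R\times\G}(\bmu^R,\bnu^R)\le32\,T_{\Omega_R}(\bmu^R,\bnu^R)\le32\,T(\bmu,\bnu).
\]
We let $R\to\infty$ and use (W2).
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality is Lemma \ref{basic}(i). For the second, define on $\P(Z)\times\P(Z)$
\[
J(\bmu,\bnu):=\inf_{\Gamma\in\Pi_2(\bmu,\bnu)}\int T\,d\Gamma .
\]
We will prove that $J\le C_0T$. Proposition \ref{dual} then gives $K_2^2\le32J\le32C_0\Lambda W^2=592^2\Lambda W^2$.

The functional $J$ is convex, and we check that it is narrowly lower semicontinuous. The cost $T$ is nonnegative and, being a supremum of continuous linear functionals, lower semicontinuous. Let $(\bmu^m,\bnu^m)\to(\bmu,\bnu)$ and $\Gamma^m\in\Pi_2(\bmu^m,\bnu^m)$. The barycenters $\bmu^m,\bnu^m$ are tight, so $(\Gamma^m)$ is tight by Markov's inequality and Prokhorov's theorem. Since $X_2$ is closed in $\P(Z)$, every limit point of $(\Gamma^m)$ belongs to $\Pi_2(\bmu,\bnu)$. This proves the claim.

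By the Fenchel--Moreau theorem, $J$ is the supremum of its minorants of the form $\la A,\bnu\ra-\la B,\bmu\ra$ with $A,B\in C_b(Z)$. Fix such a minorant, and let $P,P'\subseteq Z$ be nonempty sets of at most two points. Since $J\le T$ on $X_2\times X_2$, the minimax theorem gives
\begin{align*}
0&\le\min_{\balpha\in\P(P),\,\bbeta\in\P(P')}\ \sup_{(f,h)\in\F}\big\{\la f-h-A,\bbeta\ra+\la B-f-h,\balpha\ra\big\}\\
&=\sup_{(f,h)\in\F}\Big\{\min_{P'}(f-h-A)+\min_P(B-f-h)\Big\}.
\end{align*}
Given $\eps>0$, choose $(f,h)$ for which the last sum is at least $-2\eps$, and add a constant to $f$ so that both minima are at least $-\eps$. This shows that $A-\eps$ and $B+\eps$ satisfy the hypothesis of Theorem \ref{ext}. Letting $\eps\to0$ gives $\la A,\bnu\ra-\la B,\bmu\ra\le C_0T(\bmu,\bnu)$. Hence $J\le C_0T$.
\end{proof}

\subsection{Proof of the formula on the supports}
Whitney's partition of unity loses a factor that depends on the dimension. Theorem \ref{ext} lets us apply it to only four points at a time, where the loss is absolute.

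\begin{proof}[Proof of Theorem \ref{finite}]
Restriction to $Y$ gives $T_Y\ge T\ge W^2/32$. It remains to bound $T_Y$ by an absolute multiple of $T$. Let $(f,h)\in\F(Y)$, and put $m=\sup(|f|+h)$ and $R=\sqrt{2m}$.

Let $Y_0\subseteq Y$ have between one and four points. Put $\varrho=\dist(\cdot,Y_0)$, and for $y\in Y_0$ let
\[
w_y(x)=\frac{(2\varrho(x)-|x-y|)_+}{\sum_{y'\in Y_0}(2\varrho(x)-|x-y'|)_+}.
\]
Near each point of $Y_0$ these functions are constant, and we extend them continuously. The numerators are $3$-Lipschitz and the denominator is at least $\varrho$, so $\sum_y|\nabla w_y|\le24/\varrho$. Define
\[
\hat f_i=\sum_yw_yf_i(y),\qquad\hat h_i=\sum_yw_yh_i(y)+\min\{\varrho,R\}^2 .
\]
This pair agrees with $(f,h)$ on $Y_0\times\G$, and $|\hat f|+\hat h\le3m$. It satisfies \eqref{J}, because $G_e$ is concave and nondecreasing.

Fix $i$ and $x\notin Y_0$. Only points $y$ with $|x-y|\le2\varrho(x)$ contribute near $x$. Let $y_0$ minimize $h_i$ among them, so that $\hat h_i(x)\ge h_i(y_0)+\min\{\varrho,R\}^2$. For such $y$ and for $\zeta\in\{f,h\}$, \eqref{M} gives
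\[
|\zeta_i(y)-\zeta_i(y_0)|\le\min\Big\{4\varrho\sqrt{h_i(y_0)}+16\varrho^2,\ R^2\Big\}\le20\varrho\sqrt{\hat h_i(x)}.
\]
Since $\sum_y\nabla w_y=0$, it follows that $|\nabla\hat f_i|$ and $|\nabla\hat h_i|$ are at most $L\sqrt{\hat h_i}$ almost everywhere, with $L=482$. Thus $(\hat f,\hat h)\in L^2\F$.

Now set $(A,B)=(f-h,f+h)$ on $Y\times\G$ and $(A,B)=(-3m,3m)$ elsewhere. Given $P$ and $P'$, apply the construction to a set $Y_0$ that contains the positions of the points of $(P\cup P')\cap(Y\times\G)$. It shows that $A/L^2$ and $B/L^2$ satisfy the hypothesis of Theorem \ref{ext}. Hence $T_Y\le L^2C_0T\le L^2C_0\Lambda W^2$.
\end{proof}

\subsection{Examples of inequality}
We number the nodes so that $\{1,2\}$ is an edge. If $\bmu$ and $\bnu$ are carried by a closed set, then so are $\balpha$ and $\bbeta$ for $\Gamma$-almost every pair, whenever $\Gamma\in\Pi_k(\bmu,\bnu)$.

\begin{proof}[Proof of Theorem \ref{sharp}(i) and (ii)]
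For (i), take $x,y\in\Omega$ with $|x-y|=\eps<1/4$, and let
\[
\bmu=\tfrac12\delta_{(x,1)}+\tfrac12\delta_{(y,2)},\qquad\bnu=(\tfrac12+\eps)\delta_{(x,1)}+(\tfrac12-\eps)\delta_{(y,2)}.
\]
Move the second atom to $x$, convert mass $\eps$ at a constant rate, and move it back. The mobility during the conversion is at least $1/4$, so $W=O(\eps)$. Every plan in $\Pi_1(\bmu,\bnu)$ changes the label of mass at least $\eps$, so $K_1^2\ge c\eps$ by (W3). By \eqref{order} applied to Dirac masses, $W_{2,\mathcal W}\ge K_1$. Each position carries a single label, so the lifts of $\bmu$ and $\bnu$ to $\Omega\times\P(\G)$ are unique, and $D=W_{2,\mathcal W}$ for this pair.

For (ii), take unit weights and fix $x\in\Omega$. Let $\bmu$ be the Dirac mass at $x$ with the label of the center, and let $\bnu$ be the uniform measure at $x$ on the leaves. Consider the curve $(1-t)^2\bmu+(1-(1-t)^2)\bnu$. On each edge the flux is $2(1-t)/\Lambda$ and the mobility is at least $(1-t)^2/2$, so $W^2\le8/\Lambda$.

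For a plan in $\Pi_2(\bmu,\bnu)$, almost surely $\balpha=\bmu$ and $\bbeta$ charges at most two leaves. If $\bphi$ is the indicator of these labels, then $|\sD\bphi|^2_\brho\le1$ for every $\brho\in\P(Z)$. By \eqref{weak}, $1=\la\bphi,\bbeta-\balpha\ra\le W(\balpha,\bbeta)$. Hence $K_2\ge1$.
\end{proof}

For (iii) and (iv), choose coordinates so that $\Omega$ contains an initial segment of the positive first axis. From here on, $x$ denotes the first coordinate, and all functions depend on $x$ and $t$ only. The next lemma quantifies a simple conflict: a moving label must overlap a resting label in order to react with it, and a few atoms cannot maintain this overlap for free.

\begin{lem}\label{gap}
Let $m,\kappa,\eps>0$, $\lambda\in(0,1]$ and $s,s'\ge0$ satisfy
\begin{equation}\label{inout}
\kappa\,\theta(a,b)\le\min\big\{(s+\lambda)a+s'b,\ \ sa+(s'+\eps^2)b\big\}\qquad\text{for all }a,b\ge0.
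\end{equation}
Then
\[
\sup\frac{K_k^2}{W^2}\ge2-\frac{m(1+s+8k\lambda\eps)+s'}{m+\kappa\,\theta(m,1)} .
\]
\end{lem}

\begin{proof}
Put $Q=\sum_{j\ne1}q_{1j}$, $c=\sqrt{\kappa/Q}$ and $\vartheta=\theta(m,1)$. Let $\tau\to0$, $L=\sqrt\tau$ and $I=[0,L+\tau]$. Consider the densities on $I$
\[
\rho_{1,t}=m1_{[t\tau,L+t\tau]}+Q\tau c\vartheta\int_0^t1_{[\tau+t'\tau,L+t'\tau]}\,dt',\qquad
\rho_{j,t}=1_{[0,L]}-t\,q_{1j}\tau c\vartheta\,1_{[\tau,L]}\quad(j\ne1).
\]
Label $1$ moves with velocity $\tau$. The other labels are at rest, and label $j$ sends it the flux $q_{1j}\tau c\vartheta$ on $[\tau,L]$. On that interval $\rho_{1,t}\ge m$ and $\rho_{j,t}\ge1-O(\tau)$. Let $M=(m+n-1)L$ be the total mass, and let $\bmu,\bnu$ be the endpoints of this curve divided by $M$. Let $\ell$ equal $2\tau(c+x)$ on label $1$ and zero on the other labels. Direct computation gives
\begin{equation}\label{primal}
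MW^2(\bmu,\bnu)\le\tau^2L\big(m+\kappa\vartheta+o(1)\big),\qquad
M\la\ell,\bnu-\bmu\ra=2\tau^2L\big(m+\kappa\vartheta+o(1)\big).
\end{equation}

Now let $\balpha,\bbeta\in X_k$ be carried by $I\times\G$, and let $E$ be the set of the at most $2k$ positions of their atoms. Put
\[
\varrho=\min\{\dist(\cdot,E),\eps\tau\},\qquad U=\{\varrho<\eps\tau\},\qquad\chi(x)=\int_0^x1_I\,(1-\lambda1_U).
\]
Then $|U|\le4k\eps\tau$. For a number $\eta>0$ to be chosen, define
\[
\phi_{1,t}=2\tau(c+\chi)-t\tau^2(1+s+\eta),\qquad\phi_{j,t}=-t\varrho^2-t\tau^2\big(s'q_{1j}/Q+\eta\big)\quad(j\ne1).
\]
Almost everywhere,
\begin{align*}
-\partial_t\phi_{1,t}-\tfrac14|\nabla\phi_{1,t}|^2&\ge\tau^2\big(s+\eta+\lambda1_U\big),\\
-\partial_t\phi_{j,t}-\tfrac14|\nabla\phi_{j,t}|^2&\ge\tau^2\big(s'q_{1j}/Q+\eta+\eps^21_{U^c}\big).
\end{align*}
Uniformly in $t$, $x$ and $E$, we have $\frac14(\phi_{1,t}-\phi_{j,t})^2=\tau^2(c^2+o(1))$ and $(\phi_{j,t}-\phi_{l,t})^2=O(\tau^4)$ for $j,l\ne1$. So we can choose $\eta=o(1)$, independent of $E$, such that the edge part of $\frac14H(r,\bphi_t)$ is at most
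\[
\tau^2\sum_{j\ne1}\frac{q_{1j}}Q\,\kappa\,\theta(r_1,r_j)+\tau^2\eta\sum_ir_i .
\]
Using the first bound in \eqref{inout} on $U$ and the second on $U^c$, we obtain \eqref{HJ}.

On $E$ we have $\varrho=0$ and $0\le x-\chi\le4k\lambda\eps\tau$. Thus $\bphi_0\le\ell$ and $\bphi_1\ge\ell-\tau^2\bpsi$ on $E\times\G$, where $\psi_1=1+s+8k\lambda\eps+\eta$ and $\psi_j=s'q_{1j}/Q+\eta$ for $j\neq1$. By Lemma \ref{basic}(ii),
\[
W^2(\balpha,\bbeta)\ge\la\ell,\bbeta-\balpha\ra-\tau^2\la\bpsi,\bbeta\ra .
\]
The functions $\ell$ and $\bpsi$ do not depend on $(\balpha,\bbeta)$. Integrating against any plan and using \eqref{primal} gives
\[
MK_k^2(\bmu,\bnu)\ge\tau^2L\Big(2(m+\kappa\vartheta)-m(1+s+8k\lambda\eps)-s'-o(1)\Big).
\]
We divide by the first bound in \eqref{primal} and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii) and (iv)]
For (iv), take $\lambda=1$, $\kappa=\sqrt m$, $s=m/(4\eps^2)$ and $s'=m/4$. Then \eqref{inout} follows from the inequality of arithmetic and geometric means. Lemma \ref{gap} gives the lower bound $2-\frac12\big(\frac54+\frac m{4\eps^2}+8k\eps\big)$. This tends to $11/8$ as $m\to0$ and then $\eps\to0$.

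For (iii) we distinguish two cases.

\textbf{Case 1: $\theta$ is not the arithmetic mean.} Then $\theta(0,1)<1/2$, since otherwise concavity would give $\theta(a,b)\ge(a+b)/2$. Hence
\[
\eta_0:=\min\big\{\tfrac32a+\tfrac12b-\theta(a,b):a,b\ge0,\ a+b=1\big\}\in(0,\tfrac12].
\]
Take the convex combination of the inequalities $\theta(a,b)\le(\frac32-\eta_0)a+(\frac12-\eta_0)b$ and $\theta(a,b)\le\frac12(a+b)$ with weights $\lambda$ and $1-\lambda$. Together with the symmetry of $\theta$, this gives \eqref{inout} for $\kappa=1$, $s=s'=\frac12-\lambda\eta_0$ and $\eps=\sqrt\lambda$. With $m=1$, Lemma \ref{gap} yields the bound $1+\lambda\eta_0-4k\lambda^{3/2}$, which exceeds $1$ for small $\lambda$.

\textbf{Case 2: $\theta$ is the arithmetic mean.} Here we use an exact geodesic. Fix $L>0$ with $[0,L]\subseteq\Omega$, and consider the system
\begin{align}
\partial_t\phi_i+\tfrac14(\partial_x\phi_i)^2+\tfrac18\sum_jq_{ij}(\phi_i-\phi_j)^2&=0,\label{eq:phi}\\
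\partial_t\rho_i+\tfrac12\partial_x(\rho_i\,\partial_x\phi_i)&=\tfrac14\sum_jq_{ij}(\phi_i-\phi_j)(\rho_i+\rho_j)=:\Sigma_i .\label{eq:rho}
\end{align}
The initial data are $\phi_{1,0}=2+\cos(\pi x/L)$, $\phi_{j,0}=0$ for $j\ne1$, and $\rho_{i,0}=1/(nL)$. Apply the Cauchy--Kovalevskaya theorem first to \eqref{eq:phi} and then to \eqref{eq:rho}. It gives an analytic solution on a strip $[0,\tau]\times\R$, which by uniqueness is even and $2L$-periodic in $x$. For small $\tau$ we have $\rho_i>0$, and $\phi_1>\phi_j$ for $j\ne1$. Replacing $(\bphi_t,\brho_t)$ by $(\tau\bphi_{\tau t},\brho_{\tau t})$, we may take the time interval to be $[0,1]$.

Since $\partial_x\phi_i$ vanishes at $0$ and $L$, the restriction of $\brho$ to $[0,L]$ solves \eqref{weak} with $w=\frac12\sD\bphi$. Let $\bmu,\bnu$ be its endpoints. Equation \eqref{eq:phi} says that equality holds in \eqref{HJ} for all $r$. So every solution $(\tilde\brho,\tilde w)$ of \eqref{weak} with finite action, from $\balpha$ to $\bbeta$, satisfies
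\begin{equation}\label{square}
\int_0^1|\tilde w_t|^2_{\tilde\brho_t}dt=\la\bphi_1,\bbeta\ra-\la\bphi_0,\balpha\ra+\int_0^1\big|\tilde w_t-\tfrac12\sD\bphi_t\big|^2_{\tilde\brho_t}dt .
\end{equation}
In particular $W^2(\balpha,\bbeta)\ge\la\bphi_1,\bbeta\ra-\la\bphi_0,\balpha\ra$, with equality for the pair $(\bmu,\bnu)$.

Suppose that $K_k(\bmu,\bnu)=W(\bmu,\bnu)$. An optimal plan $\Gamma$ exists, by compactness of $[0,L]\times\G$ and (W2). Equality must then hold in the last inequality for $\Gamma$-almost every $(\balpha,\bbeta)$. Since $\mu_2((0,L))>0$, we can pick such a pair for which $\alpha_2$ has an atom at some $x_0\in(0,L)$. Let $(\tilde\brho,\tilde w)$ be a minimizer from $\balpha$ to $\bbeta$. By \eqref{square}, $\tilde w=\frac12\sD\bphi$. Hence the marginals of $\tilde\brho$ in the first coordinate, which we denote by the same symbol, solve \eqref{eq:rho} with sources $\tilde\Sigma_i$.

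Let $X^i_{s,t}$ be the flow of $u_i=\frac12\partial_x\phi_i$. Duhamel's formula reads
\[
\tilde\rho_{i,t}=X^i_{0,t}\#\alpha_i+\int_0^tX^i_{s,t}\#\tilde\Sigma_{i,s}\,ds .
\]
The sources are bounded in total variation. So there are $t_0,c_1>0$ such that $\tilde\rho_{2,t}$ has an atom of mass at least $c_1$ at $X^2_{0,t}(x_0)$ for all $t\le t_0$. Moreover $\tilde\Sigma_1\ge c_2\tilde\rho_2$ for some $c_2>0$, because $\phi_1>\phi_j$ for all $j\ne1$. Therefore
\[
\beta_1\ge c_1c_2\;y\#\big(dt|_{[0,t_0]}\big),\qquad y(t):=X^1_{t,1}\big(X^2_{0,t}(x_0)\big).
\]
But $y'(0)=\partial_xX^1_{0,1}(x_0)\,\big(u_{2,0}-u_{1,0}\big)(x_0)\ne0$. So the support of $\beta_1$ contains an interval, which contradicts $\bbeta\in X_k$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
For (i), let $\Gamma\in\Pi_k(\bmu,\bnu)$ have finite cost, and let $(\balpha^l,\bbeta^l)$ be independent samples from $\Gamma$. By (W4),
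\[
W^2\Big(\frac1m\sum_{l\le m}\balpha^l,\ \frac1m\sum_{l\le m}\bbeta^l\Big)\le\frac1m\sum_{l\le m}W^2(\balpha^l,\bbeta^l).
\]
By the law of large numbers, almost surely the right side tends to $\int W^2d\Gamma$, and the two averages on the left tend to $\bmu$ and $\bnu$, narrowly and with second moments. We conclude by (W2).

For (ii), the left side of \eqref{HJ} is, for fixed $r$, a convex function of $(\partial_t\bphi,\bphi,\nabla\bphi)$. So mollification in $x$ preserves \eqref{HJ}, and we may assume that $\bphi\in C^1_b$. Now insert the inequality $(\sD\bphi,w)_\brho\le\frac14|\sD\bphi|^2_\brho+|w|^2_\brho$ in \eqref{weak}, and apply \eqref{HJ} with $r=d\brho_t/d\bar\rho_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauge}]
Let $h$ be a gauge. Along a segment parametrized by arc length, $h_i$ is Lipschitz and $|h_i'|\le\sqrt{h_i}$ almost everywhere. Hence $\sqrt{h_i}$ is $\frac12$-Lipschitz on $\Omega$. Across a jump,
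\[
|h_i-h_j|\le G_e(h_i,h_j)\le G_e(1,1)\max\{\sqrt{h_i},\sqrt{h_j}\},
\]
so $|\sqrt{h_i}-\sqrt{h_j}|\le G_e(1,1)$. Thus $\sqrt h$ is $1$-Lipschitz for $\delta$. On a $\delta$-shortest path from $z$ to $p$ we therefore have $\sqrt h\le\sqrt{h(z)}+\delta(z,p)$, and (i) follows from \eqref{mono}.

If $h$ is a gauge and $f$ is $1$-Lipschitz for $d_h$, then \eqref{J} is immediate. Condition \eqref{M} follows from (i), since $\delta((x,i),(y,i))=|x-y|$. Conversely, \eqref{M} implies that $f$ and $h$ are continuous. Subdividing a segment gives $|\zeta_i(x)-\zeta_i(y)|\le\int_{[x,y]}\sqrt{h_i}\,ds$ for $\zeta\in\{f,h\}$. Together with \eqref{J}, this proves (ii).

Finally, $d_{h/L^2}=d_h/L$. So under the hypothesis of (iii), $f/L^2$ and $h/L^2$ are $1$-Lipschitz for $d_{h/L^2}$, and (ii) applies.
\end{proof}

\end{document}
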